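\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\osc}{osc}
\begin{document}

\title{\bf The sharp range of continuity for the doubly nonlinear equation $u_t=\Delta_p u^m$ on bounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the exact range of exponents $m>0$, $p>1$ in which bounded nonnegative solutions of the Dirichlet problem for $u_t=\Delta_pu^m$ are continuous. In dimension $N\ge2$ they are all H\"older continuous for positive times if and only if
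$m(p-1)\big(N(p-2)+p\big)>(N-p)(p-2)$.
The condition can fail in two ways. For $2<p<N$ and small $m$, every radial solution in a ball keeps a fixed positive height up to its extinction time. For $p<2N/(N+1)$ and large $m$, smooth data produce a jump when a hole in the support closes. For $p>2$ the same condition also characterizes the continuity of all bounded nonnegative local weak solutions. The main tool is a differential Harnack inequality modelled on self-similar solutions.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper decides when the solutions of the doubly nonlinear equation (DNLE) are continuous. Our model problem is
\begin{equation}\label{DP}
\left\{\begin{array}{ll}
u_t=\Delta_pu^m&\text{in }(0,\infty)\times\Omega,\\
u=0&\text{on }(0,\infty)\times\partial\Omega,\\
u(0,\cdot)=u_0&\text{in }\Omega.
\end{array}\right.
\end{equation}
Here $m>0$, $p>1$ and $\Delta_pw=\dv(|\nabla w|^{p-2}\nabla w)$. The set $\Omega\subset\R^N$, $N\ge2$, is a bounded domain of class $C^{2,\alpha}$, and $0\le u_0\in L^\infty(\Omega)$.

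The equation has two sources of degeneracy. The sign of $p-2$ governs the diffusion where $\nabla u=0$. The sign of $m(p-1)-1$ governs it where $u=0$: in the slow range $m(p-1)>1$ supports spread with finite speed, while in the fast range $m(p-1)<1$ the solution vanishes identically at a finite time $T$. Stan and V\'azquez \cite{SV} described the large-time behaviour for $m(p-1)\ge1$, using a H\"older estimate for compactness, and asked about uniform convergence in the fast range. There, convergence to a profile along sequences of times is known in a restricted range \cite{SaV}; see \cite{BF} for $p=2$. For general exponents a more basic question comes first: does $u(t,\cdot)$ tend to zero uniformly as $t\uparrow T$?

Bounded solutions are known to be H\"older continuous when the two effects do not compete, that is, when $(p-2)(m(p-1)-1)\ge0$; see \cite{Iv,PV,BDL,BDLS,LS}. This includes the porous medium, fast diffusion and $p$-Laplacian equations. For $p>2$ in the fast range, a Harnack inequality and gradient regularity were obtained in \cite{BDGLS} when $(N-p)<mN(p-1)$. To our knowledge the range of continuity has not been determined in either of the two quadrants where the effects compete. The closest work we know is the preprint \cite{X}. It constructs backward self-similar solutions $F(|x|(-t)^{-1/p})$, both increasing and decreasing, for doubly nonlinear equations with a coefficient bounded above and below. We use the same ansatz in Section~\ref{S:self} and claim no priority for it. Our subject is the exact threshold for the equation without coefficients.

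\medskip
\noindent\textbf{Presentation of the main results.} Everything depends on the sign of
\begin{equation}\label{D}
\D=m(p-1)\,\kappa-(N-p)(p-2),\qquad\text{where }\ \kappa=N(p-2)+p .
\end{equation}
For $\kappa\neq0$ it vanishes at the exponent
\[
m_0=\frac{(N-p)(p-2)}{(p-1)\big(N(p-2)+p\big)} .
\]
One has $\D\le0$ in exactly two regions:
\begin{itemize}
\item[(F)] $2<p<N$ and $m\le m_0$, which is part of the fast range;
\item[(S)] $1<p<2N/(N+1)$ and $m\ge m_0$, which is part of the slow range.
\end{itemize}

\step{Ia. The Dirichlet problem for $\D>0$.} Outside these regions every solution is continuous.

\begin{theorem}\label{T1}\textbf{(H\"older continuity)}
Let $\D>0$. There is $\gamma=\gamma(N,m,p)>0$ such that, for every $t_0>0$, the solution of Problem \eqref{DP} belongs to $C^\gamma([t_0,\infty)\times\overline\Omega)$. Its norm is bounded in terms of $N,m,p,\Omega,t_0$ and $\|u_0\|_\infty$.
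\end{theorem}

\begin{cor}\textbf{(Uniform extinction)}
If $\D>0$ and $m(p-1)<1$, then $\|u(t)\|_\infty\le C(T-t)^\gamma$ for $t_0\le t\le T$.
\end{cor}

\step{Ib. Local solutions.} For $p>2$ no boundary condition is needed.

\begin{theorem}\label{T2}\textbf{(Local H\"older continuity)}
Let $p>2$, $m(p-1)<1$ and $\D>0$. Every locally bounded nonnegative weak solution of $u_t=\Delta_pu^m$, in any open subset of $\R^{1+N}$, is locally H\"older continuous, with an exponent depending only on $N,m,p$.
\end{theorem}

\step{II. The case $\D\le0$.} Both theorems are sharp, endpoint included.

\begin{theorem}\label{T3}\textbf{(Loss of continuity)}
\begin{itemize}
\item[(i)] Assume {\rm(F)} and let $\Omega$ be a ball centred at the origin. For every radial datum $u_0\not\equiv0$ there is $c>0$ such that
\[
\|u(t)\|_{L^\infty(B_r)}\ge c\quad\text{for all small $r>0$ and all $t<T$ close to $T$},
\]
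although $u(t,x)\to0$ as $t\uparrow T$ for every $x\ne0$.
\item[(ii)] Assume {\rm(S)}. For every $\Omega$ and $x_0\in\Omega$ there are $u_0\in C_c^\infty(\Omega)$ and $T,r,c>0$ such that $u(t,\cdot)$ vanishes near $x_0$ for each $t<T$, while $u\ge c$ in $(T,T+r)\times B_r(x_0)$.
\end{itemize}
\end{theorem}

\noindent\textbf{Remarks.} (i) \textit{Explicit solutions.} At $m=m_0$ the phenomenon can be checked by hand. For $t<T$,
\[
\begin{array}{ll}
u=\Big(1+\dfrac{|x|^3}{3(T-t)}\Big)^{-8/3}&\text{solves } u_t=\Delta_3u^{1/8}\text{ in }\R^5,\\[3mm]
u=\Big(1-\dfrac{45(T-t)^2}{4|x|^3}\Big)_+^{1/3}&\text{solves } u_t=\Delta_{3/2}u^5\text{ in }\R^4 .
\end{array}
\]
They continue past $T$ as $0$ and $1$ respectively, and both jump at $(T,0)$.

\smallskip\noindent
(ii) \textit{The fast range.} For $2<p<N$, $m_0$ is smaller than the Sobolev exponent $(N-p)/(N(p-1)+p)$. Continuity therefore persists well beyond the range of the Harnack inequality. Together with \cite{BDL,BDLS,Iv} and the classical case $p=2$, our theorems settle the local continuity of bounded nonnegative solutions for all $p\ge2$.

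\smallskip\noindent
(iii) \textit{The slow range.} The H\"older estimate quoted in \cite{SV} for all $m(p-1)>1$ is false in region (S). The jump occurs before the solution becomes positive, so it does not contradict the large-time statements of that paper.

\medskip
The main idea is to bound $\mp u_t$ from below by a large multiple of $|\nabla u|^p$, up to a constant, wherever $u$ is comparable to its maximum. Inequalities of this type go back to Aronson and B\'enilan \cite{AB} and Li and Yau \cite{LY}; see \cite{EV} for $p\neq2$. The usual power-like multiples are not enough. We allow an arbitrary function of $u$, in the spirit of the model comparisons of Kr\"oger \cite{Kr} and Bakry and Qian \cite{BQ}. Bernstein's method then leads to an ordinary differential inequality whose equality case is the equation of the self-similar profiles, so nothing is lost in the computation. Theorem~\ref{T3} is proved by intersection comparison \cite{Ga}, which was applied to radial extinction for $p=2$ in \cite{GP}.

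\section{A differential Harnack inequality for $\D>0$}

\subsection{Preliminaries}\label{S:prel}

\noindent{\sc Notations.} We put $w=u^m$ and $P=1/m$, so that the equation reads
\begin{equation}\label{eq}
\partial_tw^P=\Delta_pw .
\end{equation}
We write $p'=p/(p-1)$, $d(x)=\operatorname{dist}(x,\partial\Omega)$, $Q_r=(-r^p,0]\times B_r$, and
\[
\omega=+1\ \text{ if }P>p-1\ \text{(fast)},\qquad \omega=-1\ \text{ if }P<p-1\ \text{(slow)}.
\]
A solution in a cylinder is a bounded function $w\ge0$ with $\nabla w\in L^p$ and $w^P\in C_t(L^1)$ that satisfies \eqref{eq} in distributions. On unbounded sets this is required locally. If $w$ is a solution, so is
\begin{equation}\label{scal}
\mu\,w(\mu^{p-1-P}r^pt,\,rx),\qquad \mu,r>0 .
\end{equation}
We shall use the following known facts.

\step{1. Existence and comparison} \cite{AL,Ot}. The Dirichlet problem with bounded nonnegative data and a time-independent lateral datum in $W^{1,p}$ has a unique solution, and the flow of $u$ contracts $L^1$. Suppose that a subsolution $w_1$ and a supersolution $w_2$ are ordered initially, and that $w_1\le g\le w_2$ on the lateral boundary for some time-independent $g\in W^{1,p}$. Then $w_1\le w_2$. Only the monotonicity of the flux is needed for these results, since it does not depend on $u$. Lipschitz functions of $w$ and of a time-independent $W^{1,p}$ function may be used as test functions, with the usual chain rule.

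For $\epsilon>0$, let $w_\epsilon$ be the solution in $\Omega$ with initial datum $u_0^m+\epsilon$ and lateral datum $\epsilon$. Then $w_\epsilon\ge\epsilon$, and $w_\epsilon$ decreases to the solution $w$ of \eqref{DP} as $\epsilon\downarrow0$.

\step{2. Time derivatives.} Solutions of the above Dirichlet problems satisfy $\nabla w\in L^\infty_tL^p_x$ and $\partial_tw^{(P+1)/2}\in L^2$ away from the initial time. This holds up to the initial time if the datum is in $W^{1,p}$ and matches the lateral datum. Comparison with \eqref{scal} for $r=1$, $\mu>1$ gives the B\'enilan--Crandall estimate \cite{BC}: for $P\ne p-1$, both $w$ and $w_\epsilon$ satisfy
\begin{equation}\label{BC}
\omega\,w_t\le\frac{w}{|P-p+1|\,t}\qquad\text{in distributions}.
\end{equation}

\step{3. Positive solutions.} If $0<c\le w\le C$ in a cylinder, then $u$ solves a $p$-Laplacian equation with the coefficient $m^{p-1}u^{(m-1)(p-1)}$, which is bounded above and below. Hence $w$ is H\"older continuous in the interior, up to the top of the cylinder, with constants depending on $c,C,N,m,p$ \cite[Chapters III, IV]{DB}. By the Schauder estimates of \cite{BDGLS}, $\nabla w$ is continuous in $(t,x)$. Uniformly parabolic theory then shows that $w$ is smooth where $\nabla w\ne0$.

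\step{4. Compactness and De Giorgi's lemma} (used only in Section~\ref{S:loc}). By the local energy estimate and the monotonicity argument of \cite{AL}, a sequence of solutions with $0\le w_n\le1$ has a subsequence converging in $L^1_{loc}$ to a solution. Moreover \cite{Li,BDGLS}, for each $\delta>0$ there is $\epsilon_0>0$ with the following property. If $0\le w\le1$ is a solution in $Q_1$ and $k\in[0,1]$, then
\begin{equation}\label{DG}
|\{\pm(w-k)>0\}\cap Q_1|\le\epsilon_0\quad\Longrightarrow\quad\pm(w-k)\le\delta\ \text{ a.e. in }Q_{1/2}.
\end{equation}

\subsection{The Bernstein quantity and its equation}

Let $P\neq p-1$, and let $w>0$ be a smooth solution with $\nabla w\ne0$. Set
\[
E=|\nabla w|^p,\qquad n=\frac{\nabla w}{|\nabla w|},\qquad A=I+(p-2)\,n\otimes n,\qquad a=\frac{w^{1-P}}P .
\]
Then $w_t=a\Delta_pw$. We introduce the linear operator
\[
\LL f=f_t-a\dv\big(|\nabla w|^{p-2}A\nabla f\big),
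\]
and the scale-invariant Hessian with its trace,
\[
Y=-\frac{w}{|\nabla w|^2}A^{1/2}D^2w\,A^{1/2},\qquad
\Xi=\operatorname{tr}Y=-\frac{w\Delta_pw}{E}=-\frac{Pw^Pw_t}{E}.
\]
Let $\phi$ be a smooth function of $\xi=\log w$ with $\omega\phi>0$. A dot denotes $d/d\xi$. We attach to $\phi$ the functions
\begin{equation}\label{assoc}
\psi=\frac{|\phi|}{Pw^P},\qquad\lambda=\frac{\dot\psi}{\psi}=\frac{\dot\phi}\phi-P,\qquad\eta=\frac{\phi-\lambda}N,
\end{equation}
\[
\mathcal B[\phi]=N\Big((p-1)\dot\eta-\eta\big(p-1+\phi-(N-p)\eta\big)\Big).
\]
The Bernstein quantity is $G=\omega w_t+\psi E$. It vanishes exactly when $\Xi=\phi$.

\begin{lemma}\label{L:Boch}\textbf{(Equation of $G$)}
Let $\mathring Y$ be the traceless part of $Y-\lambda\,n\otimes n$. Then
\[
\LL G=\frac{a\psi E^2}{w^2}\Big(b(\Xi)-p|\mathring Y|^2\Big),
\]
where
\[
b(\Xi)=(1-P)\Big(\frac{\Xi^2}\phi-p\,\Xi\Big)+(p-2)\lambda\Xi-(p-1)(\dot\lambda+\lambda^2-\lambda)+p\lambda^2-\frac pN(\Xi-\lambda)^2 .
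\]
Moreover $b(\phi)=\mathcal B[\phi]$.
\end{lemma}

\begin{proof}
Let $\sigma=|\nabla w|^{p-2}\nabla w$. Then $D\sigma=|\nabla w|^{p-2}AD^2w$ and $\nabla E=pD^2w\,\sigma$. Hence
\[
\dv\big(|\nabla w|^{p-2}A\nabla E\big)=p\,\partial_i(\sigma_j\partial_j\sigma_i)=p\,\frac{E^2}{w^2}|Y|^2+p\,\sigma\cdot\nabla\Delta_pw .
\]
Since $E_t=p\,\sigma\cdot\nabla(a\Delta_pw)$, this gives
\[
\LL E=-\frac{p\,aE^2}{w^2}\big((1-P)\Xi+|Y|^2\big).
\]
We also have $\LL w_t=(1-P)w_t^2/w$, $\LL w=(2-p)w_t$ and
\[
|\nabla w|^{p-2}A\nabla w\cdot\nabla E=-\frac{pE^2}{w}\,Yn\cdot n .
\]
The function $\LL G$ is the sum of the four terms
\[
\omega\LL w_t,\qquad\psi\LL E,\qquad E\LL\psi,\qquad-2a|\nabla w|^{p-2}A\nabla\psi\cdot\nabla E .
\]
After division by $a\psi E^2/w^2$ they equal, in this order,
\[
(1-P)\frac{\Xi^2}\phi,\qquad-p(1-P)\Xi-p|Y|^2,
\]
\[
(p-2)\lambda\Xi-(p-1)(\dot\lambda+\lambda^2-\lambda),\qquad2p\lambda\,Yn\cdot n .
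\]
The formula follows from
\[
-|Y|^2+2\lambda\,Yn\cdot n=\lambda^2-|Y-\lambda n\otimes n|^2=\lambda^2-\frac{(\Xi-\lambda)^2}N-|\mathring Y|^2 .
\]
Finally put $\Xi=\phi$, and use $\phi-\lambda=N\eta$ and $\dot\lambda=\phi(P+\lambda)-N\dot\eta$. We get
\begin{equation}\label{Balt}
b(\phi)=N\big((p-1)\dot\eta-\eta(p-1+\lambda+p\eta)\big)=\mathcal B[\phi].
\end{equation}
\end{proof}

\subsection{Construction of the barriers}

We need functions $\phi$ with $\mathcal B[\phi]<0$ that reach arbitrarily large values. This is the only place where the condition $\D>0$ enters. We look for $\eta$ as a function of the value $y$ of $\phi$. Given such a function, define
\[
\mathcal V(y)=P+y-N\eta(y),\qquad
\mathcal R(y)=\eta\big(p-1+y-(N-p)\eta\big)-(p-1)\,y\,\mathcal V\,\eta' .
\]
If $\dot\phi=\phi\,\mathcal V(\phi)$, then $\eta(\phi)$ is the function in \eqref{assoc}, and $\mathcal B[\phi]=-N\mathcal R(\phi)$.

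\begin{lemma}\label{L:curve}\textbf{(Barrier curve)}
Let $\D>0$, $P\ne p-1$ and $K>0$. There are a compact interval $I$ with endpoints $y_0,y_1$ and a smooth function $\eta$ on $I$ such that $\mathcal R>0$ on $I$, $\mathcal V>0$ in the interior of $I$, $\mathcal V(y_1)=0$ and $\omega y_1>K$. Moreover:
\begin{itemize}
\item if $\omega=1$, then $y_0=0$, $\mathcal V(0)>0$ and $0<N\eta(0)\le p$;
\item if $\omega=-1$, then $-P<y_0<0$ and $\mathcal V(y_0)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\ell(c)=\kappa c-(p-2)$, and note that $\ell(1/N)=p/N>0$. For a straight line $\eta=\eta_0+cy$ we have $\mathcal R=A_0+A_1y+A_2y^2$, where
\begin{align*}
A_0&=\eta_0\big(p-1-(N-p)\eta_0\big),\qquad A_2=c\,\ell(c),\\
A_1&=\eta_0+c\big(p-1-2(N-p)\eta_0-(p-1)(P-N\eta_0)\big).
\end{align*}

\step{1. A line in the fast range.} We find $0<\eta_0<P/N$ and $0<c<1/N$ with $A_0,A_1,A_2>0$. Then $\mathcal R$ and $\mathcal V$ are positive on $[0,\infty)$.

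Suppose first that $(N-p)P\le N(p-1)$. Then $A_0>0$ for all $\eta_0\in(0,P/N)$. At $\eta_0=P/N$, $c=1/N$ we have $A_2>0$ and
\[
NA_1=p-1+P-2(N-p)P/N>0 .
\]
Slightly smaller values of $\eta_0$ and $c$ will do.

Suppose now that $(N-p)P>N(p-1)$. At $\eta_0=(p-1)/(N-p)<P/N$ we have
\[
A_1=\eta_0\big(1-c\,((N-p)P-\kappa)\big).
\]
If $p\le2$, any small $c>0$ makes $A_1$ and $A_2$ positive. If $p>2$, take $c$ slightly larger than $(p-2)/\kappa<1/N$. Then $A_2>0$. Also $A_1>0$, because the inequality $(p-2)((N-p)P-\kappa)<\kappa$ is exactly $\D>0$. Decreasing $\eta_0$ slightly, we also get $A_0>0$.

\step{2. A line in the slow range.} Let
\[
c_*=\frac1N\Big(1+\frac1P-\frac1{p-1}\Big)>\frac1N .
\]
A computation gives $\ell(c_*)=\D/(N(p-1))>0$. Fix $c>c_*$ with $\ell(c)>0$. For $\eta=c(y+P)$ and $z=-(y+P)$,
\[
\mathcal R=c\,z\,\big(\ell(c)z+N(p-1)P(c-c_*)\big).
\]
Now take $\eta=c(y+P)-\delta$ with $\delta>0$ small. Then $\mathcal V$ vanishes at $y_0=-P+N\delta/(Nc-1)$ and is positive for $y<y_0$. At that point $\eta=(P+y_0)/N>0$, so $\mathcal R(y_0)=\eta(p-1-P+p\eta)>0$. As a polynomial in $y_0-y$, $\mathcal R$ still has positive linear and quadratic coefficients. Hence $\mathcal R>0$ on $(-\infty,y_0]$.

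\step{3. Bending the line at infinity.} Choose $c_1>0$ close to $1/N$, on the side opposite to $c$. Then $\ell>0$ between $c$ and $c_1$. Replace $\eta_0+cy$ by $\eta_0+\tilde c(y)\,y$. Here $\tilde c$ is smooth and monotone, equals $c$ for $|y|\le K'$, equals $c_1$ for large $|y|$, and satisfies $|y\tilde c'|\le\delta'$. For $|y|\ge K'$,
\[
\mathcal R=y^2\big(\tilde c\,\ell(\tilde c)+O(\delta')\big)+O(|y|).
\]
This is positive if $\delta'$ is small and $K'>K$ is large. Now $\mathcal V\to-\infty$ as $\omega y\to\infty$. We let $y_1$ be the first zero of $\mathcal V$ beyond $\omega K'$.

\step{4. The origin in the fast range.} Let $\eta_1=\min\{\eta_0,p/N\}$. On $[0,\delta'']$ replace $\eta_0$ by a smooth monotone function $\tilde\eta(y)$ that equals $\eta_1$ near $0$, equals $\eta_0$ near $\delta''$, and satisfies $|y\tilde\eta'|\le\delta''$. On this interval
\[
\mathcal R=\tilde\eta\big(p-1-(N-p)\tilde\eta\big)+O(\delta''),\qquad\mathcal V=P-N\tilde\eta+O(\delta'').
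\]
Both are positive for small $\delta''$.
\end{proof}

\begin{lemma}\label{L:chain}\textbf{(A chain of barriers)}
Let $\D>0$, $P\ne p-1$ and $\Lambda>0$. There are $c_0,C_0>0$ with the following property. For every $\delta>0$ there are smooth functions $\phi_0\equiv0,\phi_1,\dots,\phi_J$ on $(-\infty,0]$ such that $0\le|\phi_{j+1}|-|\phi_j|\le\delta$ and, for $j\ge1$,
\[
\omega\phi_j>0,\qquad|\phi_j|+|\lambda_j|\le C_0,\qquad\mathcal B[\phi_j]\le-c_0,\qquad\psi_j\le C_0\,w^{-\min\{p,P+1\}}.
\]
Moreover $\psi_J\ge\Lambda$ for $1/4\le w\le1$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{L:curve} with $K=P\Lambda$. Let $\phi$ be a solution of $\dot\phi=\phi\mathcal V(\phi)$ on $\R$ that runs from $y_0$ to $y_1$. Fix $\tau_1$ so large that $|\phi(\xi+\tau_1)|\ge K$ for $\xi\ge-\log4$.

The translates $\phi(\cdot+\tau)$, $\tau\le\tau_1$, increase in absolute value with $\tau$ and depend continuously on $\tau$ in the uniform norm. They tend uniformly to $y_0$ on $(-\infty,0]$ as $\tau\to-\infty$. They satisfy the stated bounds with uniform constants. For the last bound, note that $\psi\le Cw^{-P}$ if $\omega=-1$. If $\omega=1$, then $\phi\le Ce^{\mathcal V(0)\xi}$, so that $\psi\le Cw^{-N\eta(0)}\le Cw^{-p}$.

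If $\omega=1$, then $y_0=0$ and finitely many translates form the chain. If $\omega=-1$, we first pass from $0$ to $y_0$ through constants $y\in[y_0,0)$. For these, $\lambda=-P$ and $\eta=(P+y)/N\ge(P+y_0)/N>0$. By \eqref{Balt}, $\mathcal B=-N\eta(p-1-P+p\eta)$, which is negative uniformly in $y$.
\end{proof}

\subsection{The gradient estimate}

\begin{pro}\label{P:LY}\textbf{(Differential Harnack inequality)}
Let $\D>0$, $P\ne p-1$ and $\Lambda>0$. There are $\rho,K>0$, depending only on $N,m,p,\Lambda$, with the following property. If $w$ is a solution in $Q_1$ with $0<\inf w\le w\le1$ and $\omega w_t\le1$, then
\begin{equation}\label{LY}
\omega w_t+\Lambda|\nabla w|^p\le K\qquad\text{in distributions in }Q_\rho\cap\{w>1/4\}.
\end{equation}
\end{pro}

\begin{proof}
Take the chain of Lemma~\ref{L:chain}, with $\delta$ to be fixed below, and let $\rho_j=2^{-j-1}$. We prove by induction that
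\begin{equation}\label{ind}
\omega w_t+\psi_jE\le K_j\qquad\text{in }Q_{\rho_j}\cap\{\nabla w\ne0\},
\end{equation}
with $K_j\ge1$ independent of $w$. For $j=0$ this is the hypothesis. Assume \eqref{ind}, drop the index $j+1$ from $\phi,\psi,\lambda$, and set
\[
\zeta=(\rho_j^2-|x|^2)(t+\rho_j^p),\qquad h=K\zeta^{-p},\qquad K\ge2K_j .
\]
It is enough to show that $G\le h$ in $Q_{\rho_j}\cap\{\nabla w\neq0\}$ for large $K$. Suppose that this fails.

\step{1. The maximum point.} Where $G\ge h$ we have
\begin{equation}\label{big}
\psi E\ge h-1\ge h/2 .
\end{equation}
Since $\inf w>0$ and $\nabla w$ is continuous, $\psi$ and $E$ are bounded on $Q_{\rho_j}$. Thus $\{G\ge h\}$ is a compact subset of $Q_{\rho_j}\cap\{\nabla w\ne0\}$, where $w$ is smooth. So $G-h$ has a positive maximum, and there $\LL(G-h)\ge0$. The rest of the computation takes place at this point.

\step{2. The sign of $\LL G$.} Subtracting \eqref{ind} from $G\ge2K_j$ gives $(\psi-\psi_j)E\ge K_j$. Hence
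\[
(2\psi_j-\psi)E\le\psi_jE-K_j\le-\omega w_t\le\psi E .
\]
Multiplying by $Pw^P/E$, we get $2|\phi_j|-|\phi|\le\omega\Xi\le|\phi|$. Therefore $|\Xi|\le|\phi|$ and $|\Xi-\phi|\le2\delta$. In particular $|\Xi^2/\phi-\phi|\le4\delta$, and so
\[
b(\Xi)\le b(\phi)+C\delta\le-c_0/2
\]
once $\delta$ is fixed small in terms of $c_0,C_0,N,m,p$. As $\Xi$ and $\lambda$ are bounded, Lemma~\ref{L:Boch} yields
\begin{equation}\label{good}
\LL G\le-c\,\frac{a\psi E^2}{w^2}\,(1+|Y|^2).
\end{equation}

\step{3. The cut-off terms.} We have $|h_t|+|\nabla h|\le Ch/\zeta$, $|D^2h|\le Ch/\zeta^2$ and $|D^2w|\le C|Y||\nabla w|^2/w$. Put $e=w/(\zeta|\nabla w|)$. Using \eqref{big},
\begin{align*}
|\LL h|&\le|h_t|+Ca\big(|\nabla w|^{p-2}|D^2h|+|\nabla w|^{p-3}|D^2w||\nabla h|\big)\\
&\le C\,\frac{a\psi E^2}{w^2}\Big(\frac{w^{P+1}}{E\zeta}+e^2+e|Y|\Big).
\end{align*}
By \eqref{big} and the bound on $\psi$, we have $E\zeta^p\ge Kw^{\min\{p,P+1\}}/(2C_0)$. Since $w,\zeta\le1$, it follows that $e^p\le C/K$ and $w^{P+1}/(E\zeta)\le C/K$. For large $K$, \eqref{good} gives $\LL(G-h)<0$. This contradiction completes the induction.

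\step{4. Conclusion.} The distribution $\omega w_t$ is a measure bounded above by $1$. On $\{\nabla w\ne0\}$ we use \eqref{ind} with $j=J$. On the complement $E=0$. This proves \eqref{LY}.
\end{proof}

\section{H\"older continuity for $\D>0$. Proof of Theorem \ref{T1}}

The proof has three parts. We integrate \eqref{LY} to get an alternative for the values of $w$, we iterate the alternative, and we add a boundary estimate.

\begin{lemma}\label{L:alt}\textbf{(Alternative)}
Let $\D>0$ and $P\ne p-1$. There is $\varrho=\varrho(N,m,p)\in(0,1)$ such that every $w$ as in Proposition~\ref{P:LY} satisfies
\begin{equation}\label{alt}
w\ge1/8\ \text{ in }Q_\varrho\qquad\text{or}\qquad w\le7/8\ \text{ in }Q_\varrho .
\end{equation}
\end{lemma}

\begin{proof}
Let $(t_1,x_1),(t_2,x_2)\in Q_\rho$ with $\tau=\omega(t_2-t_1)>0$. Mollify \eqref{LY}, using the convexity of $|\cdot|^p$. Then integrate it along the segment joining the two points, over the last piece on which $w\ge1/3$. Young's inequality gives
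\[
w(t_2,x_2)\le\max\{w(t_1,x_1),1/3\}+\Big(\frac{|x_2-x_1|^p}{\Lambda\tau}\Big)^{1/(p-1)}+K\tau .
\]
Let $\tau_0\le1$ be the constant of Lemma~\ref{L:bar}(a). Fix $\Lambda$ with $(2^{p+1}/(\Lambda\tau_0))^{1/(p-1)}\le1/16$, and then $r<\rho$ with $Kr^p\le1/16$. Label the two times $-\tau_0r^p$ and $-\tau_0r^p/2$ as $t_1,t_2$ so that $\tau>0$. Then
\[
\sup_{B_r}w(t_2)\le\max\Big\{\inf_{B_r}w(t_1),\frac13\Big\}+\frac18 .
\]
So either $w(t_1)\ge1/2$ in $B_r$, or $w(t_2)\le5/8$ in $B_r$. By Lemma~\ref{L:bar}(a) and scaling, one of the bounds in \eqref{alt} holds in $(-\tau_0r^p/2,0]\times B_{r/8}$.
\end{proof}

\begin{pro}\label{P:osc}\textbf{(Interior estimate)}
Let $\D>0$ and $P\ne p-1$. If $w$ is a solution in $Q_1$ with $0<\inf w\le w\le1$ and $\omega w_t\le w$, then
\begin{equation}\label{osc}
\osc_{Q_r}w\le Cr^\gamma\qquad\text{for }0<r\le1,
\end{equation}
where $C,\gamma>0$ depend only on $N,m,p$.
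\end{pro}

\begin{proof}
Choose $\varsigma\le\varrho/2$ so small that $\vartheta:=(7/8)^{P-p+1}\varsigma^p\le(\varrho/2)^p$. By \eqref{scal}, the functions
\[
w_j(t,x)=(8/7)^j\,w(\vartheta^jt,\varsigma^jx)
\]
are solutions, and $\omega\partial_tw_j\le w_j$. If $w_j\le7/8$ in $Q_\varrho$, then $w_{j+1}\le1$ in $Q_1$, and Lemma~\ref{L:alt} applies again. Let $J\le\infty$ be the first index for which this fails.

Put $\mathcal Q_j=(-\vartheta^j,0]\times B_{\varsigma^j}$. For $j\le J$ we have $\osc_{\mathcal Q_j}w\le(7/8)^j$. If $J<\infty$, then $1/8\le w_J\le1$ in $Q_\varrho$. The H\"older estimate for positive solutions then gives $\osc_{\mathcal Q_j}w\le C(7/8)^J\delta^{j-J}$ for $j>J$, with a fixed $\delta<1$. In all cases $\osc_{\mathcal Q_j}w$ decays geometrically in $j$, which is \eqref{osc}.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{T1}.} Let $t\ge t'\ge t_0$, $x,x'\in\Omega$ and $\delta=|x-x'|+|t-t'|^{1/p}$. Assume first that $P\ne p-1$. By \eqref{BC} and \eqref{scal}, Proposition~\ref{P:osc} applies to $w_\epsilon$ in a cylinder with vertex $(t,x)$ and radius $c\,d(x)$, where $c$ does not depend on $\epsilon\in(0,1)$. Letting $\epsilon\to0$, we obtain a continuous representative of $w$ with
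\[
|w(t,x)-w(t',x')|\le C\big(\delta/d(x)\big)^\gamma .
\]
For $P=p-1$ this interior estimate is proved in \cite{BDL}. We use it when $d(x)\ge\delta^{1/2}$. Otherwise we use the bound $w\le Cd$ of Lemma~\ref{L:bar}(b). Thus $w$ is H\"older continuous in $[t_0,\infty)\times\overline\Omega$, and so is $u=w^P$. \qed

\section{Local solutions for $p>2$. Proof of Theorem \ref{T2}}\label{S:loc}

In this section $p>2$ and $P>p-1$. A local solution need not satisfy \eqref{BC}. We shall see that its blow-up limits do, with zero right-hand side.

Let $\mathcal S$ be the set of solutions in $(-\infty,0]\times\R^N$ with $0\le w\le1$. For $z=(t,x)$ define
\[
w^*(z)=\lim_{r\to0}\operatorname*{ess\,sup}_{z+Q_r}w,\qquad w_*(z)=\lim_{r\to0}\operatorname*{ess\,inf}_{z+Q_r}w .
\]
If $w_n\to w$ in $L^1_{loc}$, with $w_n,w\in\mathcal S$, then \eqref{DG} and scaling give
\begin{equation}\label{semi}
\limsup w_n^*(z)\le w^*(z),\qquad\liminf (w_n)_*(z)\ge w_*(z).
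\end{equation}

\begin{lemma}\label{L:pos}\textbf{(Positivity)}
Let $w\in\mathcal S$ and $t_1\le0$. If $w(t_1,\cdot)\not\equiv0$, then near every point $(t_1,x)$ the function $w$ is bounded below by a positive constant, and hence H\"older continuous.
\end{lemma}

\begin{proof}
Take a ball $B\ni x$ in which $w(t_1)\not\equiv0$. The solution in $B$ with zero lateral data and initial datum $w(t_1)$ is nontrivial at some time $\tau>0$. By $L^1$ continuity and contraction, the same holds for the datum $w(t_0)$, if $t_0\in(t_1-\tau,t_1)$ is close to $t_1$. Started at time $t_0$, this solution lies below $w$. We conclude by Lemma~\ref{L:bar}(c).
\end{proof}

\begin{pro}\label{P:mono}\textbf{(Monotonicity of ancient solutions)}
Every $w\in\mathcal S$ is nonincreasing in time.
\end{pro}

\begin{proof}
We argue by contradiction and assume that
\[
\epsilon=\sup\Big\{\sqrt{w^*(t_2,x)}-\sqrt{w_*(t_1,x)}\ :\ w\in\mathcal S,\ x\in\R^N,\ t_1<t_2\le0\Big\}>0 .
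\]
Put $g(s)=(\epsilon+\sqrt s)^2$. Along a maximizing sequence we may translate and rescale so that $t_1=-1$, $t_2=0$ and $x=0$. By compactness and \eqref{semi}, there is $w\in\mathcal S$ with
\begin{equation}\label{ext}
w^*(0,0)=g\big(w_*(-1,0)\big).
\end{equation}
Let $V$ be the lower semicontinuous envelope of $x\mapsto\inf_{s\le-1}w_*(s,x)$, and let $S=g(V)$. For each $t\in(-1,0)$, the function $w(t,\cdot)$ is either zero or continuous. The definition of $\epsilon$ therefore gives
\begin{equation}\label{below}
w\le S\qquad\text{a.e. in }(-1,0)\times\R^N .
\end{equation}

\step{1. $V$ is $p$-superharmonic.} Let $O$ be a bounded domain, and let $h\in C(\overline O)$ be $p$-harmonic with $h\le V$ on $\partial O$. Put $k=h-\delta$, $\delta>0$. For $t\le-1$, the function $(k-w)_+$ is supported in a fixed compact subset of $O$. Use it as a test function in the equations for $w$ and $k$. The quantity
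\[
I(t)=\int_O\int_w^{\max\{w,k\}}Ps^{P-1}(k-s)\,ds\,dx\le C\int_O(k-w)_+^2\,dx
\]
then satisfies, by Poincar\'e's inequality,
\[
I'\le-c\int_O|\nabla(k-w)_+|^p\,dx\le-cI^{p/2}.
\]
Since $I$ is bounded on $(-\infty,-1]$, it vanishes identically. Letting $\delta\to0$ gives $h\le V$ in $O$. Thus $V$ is bounded and $p$-superharmonic. By \cite[Chapter 7]{HKM}, it is a weak supersolution in $W^{1,p}_{loc}$, and either $V\equiv0$ or $V>0$ everywhere.

\step{2. A strict stationary supersolution.} We claim that, in some ball $B_r$, the function $S\ge\epsilon^2$ is H\"older continuous and
\begin{equation}\label{S}
-\Delta_pS\ge c|\nabla S|^p,\qquad w(-1,\cdot)\le S-\epsilon^2/2,\qquad w^*(0,0)=S(0).
\end{equation}
If $V\equiv0$, then $S\equiv\epsilon^2$. By \eqref{ext} and \eqref{below}, $w^*(0,0)=\epsilon^2$ and $w_*(-1,0)=0$. Lemma~\ref{L:pos} gives $w(-1,\cdot)\equiv0$, and the claim follows.

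If $V>0$, then $w\ge c>0$ in $(-\infty,-1]\times B_2$. So the functions $w(s,\cdot)$, $s\le-1$, are uniformly H\"older continuous in $B_1$, and $V$ is H\"older continuous there. By \eqref{ext} and \eqref{below},
\[
g(w(-1,0))=w^*(0,0)\le S(0)\le g(w(-1,0)).
\]
Since $g(s)\ge s+\epsilon^2$, this gives the last two properties in \eqref{S} for small $r$. The first follows by testing the inequality for $V$ with $g'(V)^{p-1}\varphi$, $\varphi\ge0$, because $g'>0$ and $g''<0$ on $[c,1]$.

\step{3. The contact is impossible.} Let $\tilde w$ be the solution in $(-1,0]\times B_r$ with lateral datum $S$ and initial datum $S-\epsilon^2/2$. By comparison, $\max\{w,\epsilon^2/2\}\le\tilde w\le S$. Hence $\tilde w$ is H\"older continuous near $(0,0)$, and $\tilde w(0,0)=S(0)$. It follows that
\begin{equation}\label{contact}
0\le S(x)-\tilde w(0,x)\le C|x|^{\gamma}\qquad\text{near }x=0,\text{ for some }\gamma>0 .
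\end{equation}
Put $\theta=p/2-1>0$, and fix $\beta>\max\{\theta,N/\gamma\}$ and $k\ge p\beta/\theta$. Let $\zeta\in C_c^\infty(B_r)$, with $0\le\zeta\le1$ and $\zeta=1$ near $0$. For $\delta\in(0,1)$ set
\[
z=S-\tilde w+\delta,\qquad\mathcal G=\int_0^{\tilde w}Ps^{P-1}(S-s+\delta)^{-\beta-1}ds .
\]
Then $cz^{-\beta}-C\le\mathcal G\le Cz^{-\beta}$. All constants below are independent of $\delta$.

Test the equation for $\tilde w$ and the inequality for $S$ with $\varphi=z^{-\beta-1}\zeta^k$. Writing $\mathcal F=|\nabla S|^{p-2}\nabla S-|\nabla\tilde w|^{p-2}\nabla\tilde w$, we get
\[
\frac d{dt}\int\mathcal G\zeta^k\le\int\mathcal F\cdot\nabla\varphi-c\int|\nabla S|^p\varphi .
\]
For $p>2$ we have $\mathcal F\cdot\nabla z\ge c\,\mathcal W|\nabla z|^2$ and $|\mathcal F|\le C\mathcal W|\nabla z|$, where $\mathcal W=|\nabla S|^{p-2}+|\nabla z|^{p-2}$. By Young's inequality,
\[
\mathcal F\cdot\nabla\varphi\le Cz^{-\beta}|\nabla S|^{p-2}\zeta^{k-2}+Cz^{p-2-\beta}\zeta^{k-p}.
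\]
A second use of Young's inequality bounds the first term on the right by $c|\nabla S|^p\varphi+Cz^{\theta-\beta}\zeta^{k-p}$. Since $z$ is bounded and $k\theta/\beta\ge p$, we arrive at
\[
\frac d{dt}\int\mathcal G\zeta^k\le C\int z^{\theta-\beta}\zeta^{k-p}\le C+C\int z^{-\beta}\zeta^k\le C+C\int\mathcal G\zeta^k .
\]
At $t=-1$ we have $z\ge\epsilon^2/2$. Gronwall's lemma and the limit $\delta\to0$ show that $(S-\tilde w(0,\cdot))^{-\beta}$ is integrable near the origin. This contradicts \eqref{contact}, since $\beta\gamma>N$.
\end{proof}

\begin{cor}\label{C:Liou}\textbf{(Liouville theorem)}
If $\D>0$, every $w\in\mathcal S$ is constant.
\end{cor}

\begin{proof}
Suppose that $w(t_1,\cdot)\not\equiv0$. By Lemma~\ref{L:pos} and Proposition~\ref{P:mono}, Proposition~\ref{P:osc} applies to $w(t_1+R^pt,Rx)$ for every $R>0$. Letting $R\to\infty$, we find that $w$ is a positive constant for $t\le t_1$. By continuity in $L^1_{loc}$, it stays so up to $t=0$.
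\end{proof}

\noindent\textbf{Proof of Theorem \ref{T2}.} We claim that, for some $\varrho>0$, the alternative \eqref{alt} holds almost everywhere for every solution in $Q_1$ with $0\le w\le1$. If not, it fails for solutions $w_n$ and radii $\varrho_n\to0$. A subsequence of $w_n(\varrho_n^pt,\varrho_nx)$ converges in $L^1_{loc}$ to an element of $\mathcal S$, which is a constant by Corollary~\ref{C:Liou}. By \eqref{DG}, the convergence is uniform on $Q_1$. So \eqref{alt} holds for large $n$, a contradiction.

The iteration in the proof of Proposition~\ref{P:osc} uses only \eqref{alt}. It gives \eqref{osc} for the essential oscillation of every such solution. The theorem follows by translation and \eqref{scal}. \qed

\section{Study of self-similar solutions for $\D\le0$}\label{S:self}

From now on $\D\le0$. Then
\[
\nu=\frac{N-p}{p-1}>0,\qquad q_0=\frac\kappa{p-2}>0,\qquad m_0=\frac\nu{q_0},\qquad\frac{q_0}{p-1}-\nu=\frac p{p-2}.
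\]
We consider solutions whose height does not change in time:
\begin{equation}\label{W}
W(t,x)=\mu\,F\Big(\frac{|x|}{(\mu^{p-1-P}(T'-t))^{1/p}}\Big),\qquad t<T',\quad\mu>0 .
\end{equation}
Such a function solves \eqref{eq} if $\Delta_pF=\frac1p\,r\,(F^P)'$, with $r$ the radial variable.

\begin{pro}\label{P:prof}\textbf{(Bounded profiles)}
There is $F\in C^1([0,\infty))$ such that \eqref{W} is a solution in $(-\infty,T')\times\R^N$, and:
\begin{itemize}
\item in case {\rm(F)}, $F$ is positive and decreasing, $F(0)=1$, $F(\infty)=0$ and $F'$ is bounded;
\item in case {\rm(S)}, $F$ vanishes near $0$ and is nondecreasing, $F(\infty)=1$, and $rF'/F\to0$ as $r\to\infty$.
\end{itemize}
\end{pro}

\begin{proof}
We use phase-plane variables of the kind employed for the $p$-Laplacian in \cite{BV}. Where $F>0$ and $F'\ne0$, set
\begin{equation}\label{Xq}
X=-\frac{rF'}F,\qquad q=\frac Pp\,r^pF^{P-p+1}|X|^{2-p}.
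\end{equation}
With $J=r^{N-1}|F'|^{p-1}$, the profile equation reads $rJ'=qJ$. It becomes the system
\begin{equation}\label{LV}
rX'=X\Big(X-\nu+\frac q{p-1}\Big),\qquad rq'=q\Big(\frac{p-2}{p-1}(q_0-q)-(P-1)X\Big).
\end{equation}
Conversely, along an orbit of \eqref{LV} define $F$ by the first relation in \eqref{Xq}. Then $q|X|^{p-2}r^{-p}F^{p-1-P}$ is constant, and a dilation of $r$ gives the second relation.

The function $L=X/\nu+q/q_0-1$ satisfies
\begin{equation}\label{L}
rL'=L\Big(X-\frac{p-2}{p-1}\,q\Big)+Xq\Big(\frac1\nu-\frac P{q_0}\Big).
\end{equation}
The last term is nonpositive in case (F) if $X>0$, and in case (S) if $X<0$. So the inequality $L\le0$ is preserved as $r$ increases. For $m=m_0$ the line $L=0$ is invariant. It corresponds to the explicit profile
\begin{equation}\label{expl}
F(r)=\Big[1+\omega\Big(\frac{r^p}{p\,\nu^{p-1}}\Big)^{1/(p-2)}\Big]_+^{-\nu(p-2)/p}.
\end{equation}
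Indeed, if $h$ denotes the bracket, then $X=\nu(1-1/h)$ and $q=q_0/h$.

\step{I. Case (F).} The point $(0,q_0)$ is a saddle of \eqref{LV}, with unstable eigenvalue $p/(p-2)$. Take the branch of its unstable manifold on which $X>0$. As $r\to0$ we have $L\to0$, and the coefficient of $L$ in \eqref{L} is negative. A positive value of $L$ at a small $r$ would thus grow as $r$ decreases. Hence $L\le0$ on the whole orbit, which is therefore bounded and global.

Let $F(r)=\exp(-\int_0^rX\,ds/s)$. Since $X=O(r^{p/(p-2)})$ at the origin, $F'(0)=0$ and $F'$ is bounded. The product $qX^{p-2}$ is bounded, so $r^pF^{P-p+1}$ is bounded, and $F(\infty)=0$.

\step{II. Case (S).} For $m=m_0$ we use \eqref{expl}. Its flux vanishes at the edge of the support because $\nu(2-p)>p$. For $m>m_0$ we start from an interface at $r=1$ and take $F$ as the independent variable:
\[
J(F)=\frac Pp\int_0^Fr(s)^Ns^{P-1}ds,\qquad r(F)=1+\int_0^F\Big(\frac{r(s)^{N-1}}{J(s)}\Big)^{1/(p-1)}ds .
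\]
For continuous functions $1\le r\le2$ we have $J\asymp F^P$, and $s^{-P/(p-1)}$ is integrable at $0$. So the system defines a contraction on a small interval $[0,\delta]$. Extend the resulting profile by zero for $r<1$. Its flux vanishes at $r=1$.

As $r\downarrow1$ we have $X\to-\infty$ and $q/|X|=Pr^NF^P/(pJ)\to P<q_0/\nu$. Hence $L<0$ near $r=1$, and $L\le0$ afterwards. By the first equation in \eqref{LV},
\[
r(\log|X|)'\le\Big(1+\frac{|X|}\nu\Big)\Big(\frac{q_0}{p-1}-\nu\Big)\le-\frac p{2-p}.
\]
So the orbit is global, $X$ decays like a power of $r$, and $F$ has a finite limit. We normalize this limit to $1$ by \eqref{scal}.
\end{proof}

\noindent\textbf{Remark.} In the variables $y=q/X$ and $\eta=1/X$, system \eqref{LV} is the equation $\mathcal R=0$ of Lemma~\ref{L:curve}. The explicit profile is the line $\eta=1/\nu+y/q_0$. This is why the two halves of the argument meet at the same exponent.

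\section{Discontinuous solutions for $\D\le0$. Proof of Theorem \ref{T3}}

Let $w$ be a radial solution of \eqref{DP} in a ball. Since $\nabla w\in L^\infty_tL^p_x$ and $u\in C_t(L^1)$, the function $w(t,r)$ is continuous for $t>0$ and $r>0$, up to the lateral boundary. It is continuous up to $t=0$ if $w(0)\in W_0^{1,p}$.

Moreover $u_t$ is integrable on compact subintervals of $t>0$. For $P\ge1$ this follows from $\partial_tw^{(P+1)/2}\in L^2$. In the slow range, for a.e.\ $x$, the function $t^{P/(p-1-P)}u(t,x)$ is continuous, nondecreasing by \eqref{BC}, and locally absolutely continuous where it is positive. It is therefore absolutely continuous, with bounded variation uniformly in $x$. The solutions \eqref{W} are monotone in time and have the same properties. We may thus apply Lemma~\ref{L:Sturm} to $Z=w-W$.

\subsection{Extinction from a positive height}

Assume (F), and by scaling let $\Omega=B_1$. Continuity for $r>0$ gives $u(t,x)\to0$ as $t\uparrow T$ for $x\ne0$.

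\step{1. The initial configuration.} Choose $t_0\in(0,T)$ such that $\Delta_pw(t_0)=u_t(t_0)$ belongs to $L^2$ and is bounded above by $Cw(t_0)^{p-1}$. Almost every $t_0$ will do. The radial function $w(t_0)$ is then $C^1$ on $(0,1]$. It is locally bounded below in $B_1$ by Lemma~\ref{L:bar}(c), and $w_r(t_0,1)<0$ by the boundary lemma of \cite{V84}. So there are $r_1<1$ and $c_1>0$ with
\[
w(t_0)\ge c_1\ \text{ on }(0,r_1],\qquad w_r(t_0)\le-c_1\ \text{ on }[r_1,1].
\]
Take $W$ as in \eqref{W}, with $(t_0+T)/2<T'<T$. For $\mu\le1$ we have $W(t_0)\le\mu$ and $|W_r(t_0)|\le C\mu$, with $C$ independent of $T'$. Fix $\mu$ small, independently of $T'$, so that $Z(t_0)$ is positive on $(0,r_1]$ and decreasing on $[r_1,1]$. Then $Z(t_0)$ is never negative at one radius and positive at a larger one. Since $Z(t,1)<0$, Lemma~\ref{L:Sturm} shows that the same is true of $Z(t)$ for $t_0<t<T'$.

\step{2. The height is kept.} For such $t$, the function $Z(t)$ is positive somewhere. Otherwise $w\le W$ at all later times before $T'$, and then $w(T')\equiv0$, although $T'<T$. By Step 1, $Z(t,r)\ge0$ for small $r$. Hence
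\[
\liminf_{r\to0}w(t,r)\ge W(t,0)=\mu .
\]
Letting $T'\uparrow T$ proves (i), with $c=\mu^P$. \qed

\subsection{The closing of a hole}

Assume (S). Let $w_0\in C^1_c(\R^N)$ be nonnegative and radial. Suppose that, for some $0<r_0<r_1$ and $c_1>0$,
\[
w_0=0\ \text{ on }[0,r_0],\qquad w_0>0\ \text{ and }\ w_0'\ge c_1w_0\ \text{ on }(r_0,r_1].
\]
An example is $w_0=u_0^m$, where $u_0=\exp(-1/((r-1)(3-r)))$ for $1<r<3$ and $u_0=0$ elsewhere. Let $w$ be the solution of \eqref{DP} in a large ball $B_R$, and let $T$ be the supremum of the times at which $w(t)$ vanishes near the origin. By \eqref{BC} the positivity set grows with time. So $w(t)$ vanishes near the origin for every $t<T$.

\step{1. The closing time.} Take $\mu=2\|w_0\|_\infty$ and $T'$ small in \eqref{W}. Then $W(0)\ge w_0$, and comparison gives $T\ge T'>0$.

Recall that in the slow range the Barenblatt solutions are supported in balls whose radius grows like a power of time \cite{SV,V06}. Place a small one below $w_0$, centred on the sphere $|x|=r_1$. It covers the origin while still supported in $B_{3r_1}$. Thus $T\le T_1$, with $T_1$ independent of the large radius $R$.

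Placing a large Barenblatt solution above $w_0$, we can fix $R$ so that $w(t)$ is supported in $B_{R-1}$ for $t\le T_1+1$. On this time interval $w$, extended by zero, solves \eqref{DP} in every domain containing $B_R$. By translation and \eqref{scal}, it is enough to prove (ii) for this solution.

\step{2. The initial configuration.} Take $W$ as in \eqref{W}, with $T<T'<T+1$. As $\mu\to0$, the length $(\mu^{p-1-P}T')^{1/p}$ tends to zero. So $W(0)>0$ on $[r_0,r_1]$ and $W_r(0)/W(0)\to0$ there, uniformly in $r$ and $T'$. Fix $\mu$, independently of $T'$, so small that $w_0/W(0)$ is increasing on $[r_0,r_1]$ and
\[
\mu<\min_{0\le t\le T+1}w(t,r_1).
\]
The minimum is positive by continuity and \eqref{BC}. Since $Z(0)\le0$ on $(0,r_0]$, the function $Z(0)$ is never positive at one radius and negative at a larger one in $(0,r_1]$. Also $Z(t,r_1)>0$. By Lemma~\ref{L:Sturm}, $Z(t)$ has the same property for $0<t<T'$.

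\step{3. The jump.} Let $T<t<T'$. Then $W(t)$ vanishes near the origin, while $w(t)$ is positive at arbitrarily small radii. By Step 2, $w(t)\ge W(t)$ on $(0,r_1]$. Letting $t\uparrow T'$ gives $w(T')\ge\mu$ on $(0,r_1]$. As $T'\in(T,T+1)$ is arbitrary, (ii) follows. \qed

\section{Appendix}

\subsection{Three elementary bounds}

\begin{lemma}\label{L:bar}
{\rm(a)} There is $\tau_0=\tau_0(N,m,p)\in(0,1]$ with the following property. Let $0\le w\le1$ be a solution in $[0,\tau]\times B_1$, with $\tau\le\tau_0$. If $w(0)\ge1/2$, then $w\ge1/8$ in $[0,\tau]\times B_{1/8}$. If $w(0)\le5/8$, then $w\le7/8$ there.

\noindent{\rm(b)} The solution of \eqref{DP} satisfies $w\le Cd(x)$ for $t\ge t_0>0$, where $C$ depends on $N,m,p,\Omega,t_0$ and $\|u_0\|_\infty$.

\noindent{\rm(c)} If $P>p-1$, the solution of \eqref{DP} is bounded below by a positive constant on every compact subset of $(0,T)\times\Omega$.
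\end{lemma}

\begin{proof}
(a) Let $f=(1-|x|^{p'})^2$. In $B_1$,
\[
\Delta_pf=-(2p')^{p-1}(1-|x|^{p'})^{p-2}\big(N-(N+p)|x|^{p'}\big).
\]
This is nonnegative near $\partial B_1$, so $-\Delta_pf\le Cf^P$. Hence $\vartheta(t)f$ is a subsolution if $(\vartheta^P)'=-C\vartheta^{p-1}$, and we take $\vartheta(0)=1/2$. For the upper bound use $5/8+|x|^{p'}+Ct$. It is a supersolution for $Ct\le1/8$ if $C$ is large.

(b) Let $-\Delta_p\Psi=1$ with $\Psi\in W_0^{1,p}(\Omega)$. Then $\Psi\le Cd$ by the exterior sphere condition. Put $M=\|u_0^m\|_\infty$. Let $h$ decrease from $M$ to $0$ on $[0,t_0]$, with $h^{\min\{1,P\}}$ affine, and let $h=0$ afterwards. Where $K\Psi+h<M$, we have $|\partial_t(K\Psi+h)^P|\le C(M,t_0)$. So $\min\{M,K\Psi+h\}$ is a supersolution for large $K$.

(c) By \eqref{BC}, for a.e.\ $t_2\in(0,T)$ the function $w(t_2)\not\equiv0$ satisfies $-\Delta_pw+Cw^{p-1}\ge0$. It is locally bounded below by the weak Harnack inequality \cite{Tr}. Again by \eqref{BC}, $w(t)\ge(t/t_2)^{1/(P-p+1)}w(t_2)$ for $t<t_2$.
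\end{proof}

\subsection{Changes of sign}

The next lemma is a weak form of Sturm's theorem, see \cite{Ga}. We include the proof because continuity at the origin is not assumed.

\begin{lemma}\label{L:Sturm}
Let $w,W$ be radial solutions in $(t_0,t_1]\times B_R$, continuous on $[t_0,t_1]\times(0,R]$ as functions of $(t,r)$. Assume that $\partial_tw^P$ and $\partial_tW^P$ are integrable on $(t,t_1)\times B_R$ for each $t>t_0$, and that $Z=w-W$ does not vanish on $r=R$. If $Z(t_1,\cdot)$ takes two opposite signs at radii $r_1<r_2$, then $Z(t_0,\cdot)$ takes the same signs, in the same order, at radii $r_1'<r_2'$.
\end{lemma}

\begin{proof}
Let $\mathcal C$ be a connected component of $\{Z\ne0\}$ in $[t_0,t_1]\times(0,R]$. Suppose that it does not meet $t=t_0$. Then it does not meet $r=R$ either. Since a point is removable for bounded $W^{1,p}$ functions when $N\ge2$, the function $\operatorname{sign}(Z)\min\{1,|Z|/\delta\}\mathbf 1_{\mathcal C}$ belongs to $L^p_t(W_0^{1,p}(B_R))$.

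Use it as a test function in the difference of the equations. The flux term has a sign. Letting $\delta\to0$, we find that $\int_{B_R}|w^P-W^P|\mathbf 1_{\mathcal C}\,dx$ is nonincreasing in time. It tends to zero as $t\downarrow t_0$, so $\mathcal C$ is empty, which is absurd.

Hence each point $(t_1,r_i)$ is joined to a point $(t_0,r_i')$ by a path on which $Z$ keeps its sign. The two paths are disjoint, so $r_1'<r_2'$ by the Jordan curve theorem.
\end{proof}

\section{Comments and open problems}

\noindent$\bullet$ For Problem \eqref{DP} the classification is complete. For local solutions one case remains: $p<2$, $m(p-1)>1$ and $\D>0$. There we prove the interior estimate only for positive solutions with a lower bound on $u_t$, and for their limits. The proof of Proposition~\ref{P:mono} uses $p>2$ in an essential way, and we have no substitute for it.

\smallskip\noindent$\bullet$ In case (F) the discontinuity is established for radial solutions in a ball. We do not know whether it survives nonradial perturbations of the datum or of the domain. Nor do we identify the limit profile at the singular point.

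\smallskip\noindent$\bullet$ The exponent $\gamma$ is not optimal. In the fast range below the Sobolev exponent, the natural candidate for the extinction rate comes from self-similar solutions of the second kind, as in \cite{PZ,GP} for $p=2$.

\smallskip\noindent$\bullet$ Solutions that change sign are not covered, because the positive approximations $w_\epsilon$ are not available for them.

\bigskip
\noindent\textbf{Keywords.} Doubly nonlinear equation, H\"older continuity, critical exponent, differential Harnack inequality, extinction, self-similar solution.

\noindent\textbf{Mathematics Subject Classification.} 35B65, 35K65, 35K67, 35K92, 35B45, 35C06.

\end{document}
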